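\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\JAN}{\mathrm{JAN}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inst}{\operatorname{Inst}}
\newcommand{\Med}{\mathscr{M}}
\newcommand{\Dym}{\mathscr{M}_D}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\rest}{{\upharpoonright}}

\title{Intuitionism and effectively closed problems}
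\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a nonempty $\Pi^0_1$ class whose initial segment, in the Medvedev lattice and in the Dyment lattice alike, models exactly the intuitionistic propositional calculus. One fixed assignment of $\Pi^0_1$ classes to the atoms refutes every nontheorem, and in the Medvedev lattice all these classes can be taken to be tiling problems. The phenomenon is also typical. For both measure and category, almost every closed subset of Cantor space yields intuitionistic logic in the Medvedev lattice, and almost every homogeneous closed set does so in both lattices.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov \cite{Kolmogorov} suggested reading a propositional formula as a scheme for composing problems, and intuitionistic logic as the collection of schemes that can always be solved. Medvedev \cite{Medvedev} made this precise by identifying a problem with its set of solutions, a \emph{mass problem}, and comparing problems by Turing functionals. Dyment \cite{Dyment} did the same for partial information, using enumeration operators. We write $\Med$ and $\Dym$ for the resulting lattices.

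If absurdity is read as the problem with no solutions, neither lattice gives the intuitionistic propositional calculus $\IPC$. Both give the logic $\JAN$, obtained by adding the law $\neg p\vee\neg\neg p$ (see \cite{Sorbi, GSSSS}). One may instead read absurdity as a nonempty but unsolvable problem $\C$. This amounts to working in the initial segment $[\mathbf 0,\C]$, and one would like to know which problems $\C$ make Kolmogorov's proposal correct.

Skvortsova \cite{Skvortsova} constructed a first such $\C$ in $\Med$, and Terwijn \cite{Terwijn} asked for a natural one. Kuyper \cite{Kuyper-Medvedev} made progress on this question by showing that $\{i\cat f: f\geq_T g^{[i]}\}$ works whenever the columns of $g$ are computably independent. Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{GSSSS} recently carried Kuyper's theorem over to $\Dym$. For the nonuniform versions of the two lattices, see \cite{ST-Muchnik, Kuyper-Muchnik, GSSSS}.

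These examples in $\Med$ and $\Dym$ are tagged unions of problems that are closed upwards under Turing or enumeration reducibility. Many familiar mass problems are of the opposite kind. Completing an axiomatizable theory, coloring a computable graph with finitely many colors, and tiling the plane are all topologically closed problems, indeed $\Pi^0_1$ classes. Skvortsova's method does not reach them. If a Turing functional maps a problem that is dense in some cylinder into a closed problem, then searching for longer and longer computations produces a computable solution of the latter. So the problems of Skvortsova and Kuyper do not even bound an unsolvable closed problem. It is known that the theory determined in $\Med$ by a nonempty unsolvable closed problem is strictly contained in $\JAN$ \cite{ST-Medvedev}. To our knowledge, no closed problem was known to give $\IPC$.

\subsection{The results}

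In Section~\ref{sec:effective} we show that there is a $\Pi^0_1$ class $P$ whose initial segment models exactly $\IPC$, in both $\Med$ and $\Dym$ (Theorem~\ref{thm:effective}). The complexity is optimal, since nonempty open problems are solvable. In fact we find a single uniformly $\Pi^0_1$ interpretation of the atoms under which a formula is solvable if and only if it is intuitionistically provable. It follows that $\IPC$ is exactly the logic of a calculus of problems in which absurdity and the atoms are problems of tiling the plane (Corollary~\ref{cor:tiles}).

In Section~\ref{sec:typical} we show that no special construction is needed. The closed subsets of $2^\omega$ whose initial segment in $\Med$ models exactly $\IPC$ form a comeager set of measure one (Theorem~\ref{thm:closed}). The same holds in both lattices for closed sets that are products of finite sets (Theorem~\ref{thm:homogeneous}). Thus, among closed problems, intuitionistic logic is the rule. This gives a positive answer to Terwijn's question if ``natural'' is understood as ``typical'' or as ``finitely specified''. We do not identify a previously named problem that gives $\IPC$.

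The method, developed in Section~\ref{sec:finite}, replaces upwards closed problems by finite ones, and it uses no structural theorem about degrees. A hidden vertex of a simplicial complex is to be located in a face. The difficulty lies in implication, since a solution of $\A\to\B$ may behave arbitrarily on false solutions of $\A$. With total information we handle this by racing the computations against an announcement of the hidden vertex. With partial information races are impossible, and we use connected families of finite sets instead.

Several ingredients have earlier sources. Finite problems are due to Medvedev \cite{Medvedev-finite}, and the use of intervals of their algebras to capture $\IPC$ is due to Skvortsova. Lemma~\ref{lem:model} is a variant of results in \cite{MSS, Skvortsova}. Running several possibly divergent computations in parallel is a standard device in propositional realizability \cite{Plisko}. The connectedness argument in Sublemma~\ref{sub:partial} is a finite counterpart of \cite[Sublemma~1]{GSSSS}, and the obstruction in Lemma~\ref{lem:trap} resembles the simplest topological impossibility proofs in distributed computing \cite{HS}.

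\section{Background and notations}

\subsection{The two lattices}

In $\Med$, mass problems are subsets of $\omega^\omega$, and an \emph{operator} is a Turing functional. In $\Dym$ we take mass problems to be subsets of $2^\omega$, and an \emph{operator} is an enumeration operator. This gives a lattice isomorphic to Dyment's original one, in which solutions are partial functions \cite[Section~5]{GSSSS}. A class of subsets of $\omega$ is therefore a problem in both lattices. Its members are presented by characteristic functions in $\Med$, and by positive information alone in $\Dym$.

In both cases $\A\leq\B$ means that some operator maps $\B$ into $\A$. A problem is \emph{solvable}, or of degree $\mathbf 0$, if it has a computable member (in $\Med$) or a c.e.\ member (in $\Dym$). The join is $\A\oplus\B=\{a\oplus b:a\in\A,\ b\in\B\}$. The meet $\A\otimes\B$ is the union of a copy of $\A$ tagged with $0$ and a copy of $\B$ tagged with $1$. Implication is given by
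\begin{align*}
\A\to\B&=\{e\cat f:(\forall a\in\A)[\Phi_e(f\oplus a)\in\B]\}&&\text{in }\Med,\\
\A\to\B&=\{\Gamma\subseteq\omega:(\forall A\in\A)[\Gamma(A)\in\B]\}&&\text{in }\Dym,
\end{align*}
where $\Gamma(A)=\{k:(\exists u)[\langle k,u\rangle\in\Gamma\ \&\ D_u\subseteq A]\}$ and $D_u$ is the finite set with canonical index $u$. In each case, currying shows that $\A\to\B$ has the least degree of a problem $\mathcal Z$ with $\B\leq\A\oplus\mathcal Z$. We do not distinguish between a problem and its degree in the notation. Turing functionals receive and return finite objects by their codes.

\subsection{Propositional logics}

Formulas are built from atoms $p_0,p_1,\ldots$ and $\bot$ by $\wedge$, $\vee$, $\to$, and $\neg\phi$ abbreviates $\phi\to\bot$. A \emph{valuation in $[\mathbf 0,\C]$} assigns a problem $v(p_i)\leq\C$ to each atom. It is extended to all formulas by putting $v(\bot)=\C$ and interpreting $\wedge,\vee,\to$ by $\oplus,\otimes,\to$, respectively. The \emph{theory} $\Th([\mathbf 0,\C])$ consists of the formulas $\phi$ such that $v(\phi)$ is solvable for every valuation $v$. It contains $\IPC$, since $[\mathbf 0,\C]$ is a Brouwer algebra. A valuation $v$ is \emph{faithful} if $v(\phi)$ is solvable only when $\phi\in\IPC$.

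We use the finite model property of $\IPC$: every nontheorem fails at the root of a finite rooted Kripke model \cite[Chapter~2]{CZ}. We also use the fact that coanalytic sets are measurable and have the Baire property \cite{Kechris}.

\section{Finite problems with a hidden state}\label{sec:finite}

\subsection{The algebraic ingredients}

Let $S=\{1,\ldots,m\}$ with $m\geq2$. A \emph{complex} on $S$ is a family $K\subseteq\pow(S)$ that is closed under subsets and contains all singletons. The complex of all proper subsets of $S$ is denoted by $\partial S$. If $K,L$ are complexes, then so are $K\cap L$, $K\cup L$, and
\[
K\Rightarrow L=\{W\subseteq S:(\forall U\subseteq W)[U\in K\text{ implies }U\in L]\}.
\]
Notice that $L\subseteq(K\Rightarrow L)$. For a function $t:K\to L$, put
\[
W(t)=\{s\in S:(\forall U\in K)[s\in U\text{ implies }s\in t(U)]\}.
\]

\begin{lemma}\label{lem:tables}
If $W\in(K\Rightarrow L)$ and $U\in K$, then $W\cap U\in L$. If $t:K\to L$, then $W(t)\in(K\Rightarrow L)$.
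\end{lemma}

\begin{proof}
The set $W\cap U$ is a subset of $W$ lying in $K$, which gives the first claim. If $U\subseteq W(t)$ and $U\in K$, then $U\subseteq t(U)\in L$, which gives the second.
\end{proof}

\begin{definition}
A \emph{model} $M$ consists of a set $S$ as above, a complex $\Delta\subseteq\partial S$, and complexes $K_i\supseteq\Delta$ for $i\in\omega$, all but finitely many of which equal $\Delta$. Define $K_\phi$ by putting $K_{p_i}=K_i$ and $K_\bot=\Delta$, and interpreting $\wedge,\vee,\to$ by $\cap,\cup,\Rightarrow$. The model \emph{refutes} $\phi$ if $K_\phi\subseteq\partial S$.
\end{definition}

\begin{lemma}\label{lem:model}
Every formula $\phi\notin\IPC$ is refuted by some model.
\end{lemma}

\begin{proof}
Take a finite Kripke model $T$ whose root $r$ does not force $\phi$, and in which atoms not occurring in $\phi$ are forced nowhere. Let $S$ consist of $T\smallsetminus\{r\}$ and two new points, renamed $1,\ldots,m$. Call $W\subseteq S$ a \emph{world} if $S\smallsetminus W$ is a possibly empty chain in $T\smallsetminus\{r\}$. For a world $W$, let $f(W)$ be the greatest element of $(S\smallsetminus W)\cup\{r\}$.

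Let $\Delta$ consist of the subsets of $S$ that are not worlds. Supersets of worlds are worlds, every world contains the two new points, and $S$ is a world. Hence $\Delta$ is a complex contained in $\partial S$. For each world $W$,
\begin{equation}\label{eq:pmorphism}
\{f(U):U\subseteq W\text{ is a world}\}=\{z\in T:z\geq f(W)\}.
\end{equation}
Indeed, the inclusion from left to right is clear, and if $z>f(W)$ then $W\smallsetminus\{z\}$ is a world with image $z$.

Put $K_i=\Delta\cup\{W:f(W)\Vdash p_i\}$, which is a complex by \eqref{eq:pmorphism}. By induction, $K_\psi=\Delta\cup\{W:f(W)\Vdash\psi\}$ for every $\psi$. The step for implication is \eqref{eq:pmorphism}, and the other steps are immediate. Since $f(S)=r$, we get $S\notin K_\phi$.
\end{proof}

\subsection{The computability-theoretic ingredients}

We turn complexes into finite problems in two ways. The \emph{total type} is always used in $\Med$, and the \emph{partial type} is always used in $\Dym$. Put
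\[
V=\{0,1,2\},\qquad \mathscr X=\bigl\{\{0\},\{1\},\{2\},V\bigr\},\qquad I(S)=\pow(S)\sqcup(S\times V).
\]
Each type has \emph{candidates}, \emph{states} and \emph{hints}. A candidate is a subset of $I(S)$ containing exactly one element of $\pow(S)$, called its \emph{face}. There is a distinguished state $0$, in which every candidate is \emph{correct}.

\begin{definition}
In the \emph{total type}, the candidates are the singletons $\{U\}$ with $U\subseteq S$, and we usually write $U$ for $\{U\}$. The nonzero states are the elements $s\in S$. A candidate $U$ is correct in state $s$ if $s\in U$. The only hint for state $0$ is the sequence $0^\omega$, and the hints for state $s$ are the sequences $0^k\cat s^\omega$ with $k\in\omega$.
\end{definition}

\begin{definition}
In the \emph{partial type}, the candidates are the sets
\[
c=\{U\}\cup\bigcup_{s\in S\smallsetminus U}\{s\}\times c_s,\qquad\text{where }U\subseteq S\text{ and }\emptyset\neq c_s\subseteq V.
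\]
The nonzero states are the pairs $(s,x)\in S\times\mathscr X$. The candidate $c$ is correct in state $(s,x)$ if either $s\in U$, or else $c_s\subseteq x$ and $c_s\neq V$. The hints for state $0$ are all the sets $x\in\mathscr X$, and the only hint for state $(s,x)$ is $x$.
\end{definition}

So in the partial type one may miss the hidden vertex $s$, at the price of choosing a nonempty subset of $x$ with at most two elements.

For either type, let $[K]^\sigma$ be the set of candidates that are correct in state $\sigma$ and have their face in $K$. Then $\emptyset\neq[K]^\sigma\subseteq[K]^0$, and the map $K\mapsto[K]^\sigma$ preserves unions and intersections. For fixed $K$, different states give different sets $[K]^\sigma$. To see this, look at faces of size at most one in the total type, and at the face $\emptyset$ in the partial type.

Given candidates $c,d$ with faces $U,U'$, let $c\sqcap d$ be the candidate with face $U\cap U'$ which, in the partial type, has $(c\sqcap d)_s=c_s$ for $s\notin U$ and $(c\sqcap d)_s=d_s$ for $s\in U\smallsetminus U'$. This operation is performed by an operator. If $c$ and $d$ are correct in a state, then so is $c\sqcap d$.

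\begin{definition}
Fix $S$ and a type. A \emph{context} is a set $X$ of pairs $(w,\sigma)$, where $w$ is an oracle and $\sigma$ is a state, together with an operator that produces from $w$ a hint for $\sigma$, for each $(w,\sigma)\in X$.

A problem $\A$ \emph{represents} a complex $K$ over $X$ if there are operators $\In_\A$ and $\Out_\A$ such that, for all $(w,\sigma)\in X$, $a\in\A$ and $c\in[K]^\sigma$,
\[
\In_\A(w\oplus a)\in[K]^\sigma\qquad\text{and}\qquad\Out_\A(w\oplus c)\in\A.
\]
An \emph{eliminator} for $X$ is an operator $\Theta$ such that $\Theta(w)\in[\partial S]^\sigma$ for all $(w,\sigma)\in X$.
\end{definition}

\begin{lemma}\label{lem:connectives}
If $\A$ and $\B$ represent $K$ and $L$ over a context $X$ of either type, then $\A\oplus\B$, $\A\otimes\B$ and $\A\to\B$ represent $K\cap L$, $K\cup L$ and $K\Rightarrow L$, respectively.
\end{lemma}

\begin{proof}
Let $(w,\sigma)\in X$. Every procedure below is uniform in $w$ and has no direct access to $\sigma$.

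For the join, send $a\oplus b$ to $\In_\A(w\oplus a)\sqcap\In_\B(w\oplus b)$. Conversely, send $c\in[K\cap L]^\sigma$ to $\Out_\A(w\oplus c)\oplus\Out_\B(w\oplus c)$.

For the meet, read the tag and apply $\In_\A$ or $\In_\B$ accordingly. Conversely, given $c\in[K\cup L]^\sigma$, read its face. If the face is in $K$, output $\Out_\A(w\oplus c)$ with tag $0$. If it is in $L\smallsetminus K$, output $\Out_\B(w\oplus c)$ with tag $1$.

For implication, let $c\in[K\Rightarrow L]^\sigma$. By Lemma~\ref{lem:tables}, the map
\[
a\longmapsto\Out_\B\bigl(w\oplus(c\sqcap\In_\A(w\oplus a))\bigr)
\]
sends $\A$ into $\B$. Currying it gives an element of $\A\to\B$, uniformly in $w\oplus c$. It remains to pass from an element of $\A\to\B$ to an element of $[K\Rightarrow L]^\sigma$. Here the two types need different arguments.

\begin{sublemma}\label{sub:total}
In the total type, an element of $[K\Rightarrow L]^\sigma$ can be computed uniformly from $w$ and any $e\cat f\in\A\to\B$.
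\end{sublemma}

\begin{proof}
For all $U\in K$ in parallel, run the computation
\[
t(U)=\In_\B\bigl(w\oplus\Phi_e(f\oplus\Out_\A(w\oplus U))\bigr).
\]
If $U\in[K]^\sigma$, this halts with $t(U)\in[L]^\sigma$. For other $U$ it may do anything. At the same time, read the hint. Stop as soon as one of the following happens.
\begin{enumerate}
\item The hint shows an entry $s\neq0$. Then output $\{s\}$.
\item All the computations have halted with values in $L$. Then output $W(t)$.
\end{enumerate}
Event (1) eventually happens if $\sigma\neq0$, and event (2) eventually happens if $\sigma=0$. In case (1) we have $\sigma=s$, and $\{s\}$ belongs to every complex. In case (2) we have $W(t)\in(K\Rightarrow L)$ by Lemma~\ref{lem:tables}. If moreover $\sigma=s\neq0$, then each $U\in K$ containing $s$ lies in $[K]^s$, so $s\in t(U)$. Thus $s\in W(t)$, and the output is correct.
\end{proof}

\begin{sublemma}\label{sub:partial}
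In the partial type, an element of $[K\Rightarrow L]^\sigma$ can be enumerated uniformly from $w$ and any $\Gamma\in\A\to\B$.
\end{sublemma}

\begin{proof}
Let $x$ be the hint produced from $w$. For $c\subseteq I(S)$ put
\[
G(c)=\In_\B\bigl(w\oplus\Gamma(\Out_\A(w\oplus c))\bigr).
\]
The map $G$ is monotone under inclusion and sends $[K]^\sigma$ into $[L]^\sigma$. The sets $G(c)$ are uniformly enumeration reducible to $w\oplus\Gamma$.

For $U\in K$ and $\emptyset\neq y\subseteq V$, let $c(U,y)$ be the candidate $c$ with face $U$ and with $c_s=y$ for all $s\notin U$. It lies in $[K]^\sigma$ whenever $y\subseteq x$ and $y\neq V$. So if $i,j\in x$, then $G(c(U,\{i,j\}))$ is a candidate. It includes the candidates $G(c(U,\{i\}))$ and $G(c(U,\{j\}))$, which must therefore have the same face. Call this face $t(U)$. We have defined a function $t:K\to L$.

Put $W=W(t)$. For $s\notin W$, let $U_s$ be the first $U\in K$, in some fixed order, with $s\in U\smallsetminus t(U)$. Define
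\[
d_s=\{i\in V:(s,i)\in G(c(U_s,V))\},\qquad d=\{W\}\cup\bigcup_{s\in S\smallsetminus W}\{s\}\times d_s.
\]
For $i\in x$, the set $G(c(U_s,V))$ includes the candidate $G(c(U_s,\{i\}))$, whose face $t(U_s)$ omits $s$. Hence $d_s\neq\emptyset$. So $d$ is a candidate, and its face is in $K\Rightarrow L$ by Lemma~\ref{lem:tables}.

To see that $d$ is correct, suppose that $\sigma=(s,x)$ and $s\notin W$. Since $s\in U_s$, the candidate $c(U_s,V)$ is correct. Hence $G(c(U_s,V))$ is a correct candidate. It contains $t(U_s)$, so this is its face, and this face omits $s$. Therefore $d_s\subseteq x$ and $d_s\neq V$, as required.

Finally, we enumerate $d$ as follows. For each of the finitely many functions $t':K\to L$, wait until for every $U\in K$ we have seen some $i\in x$ with $t'(U)\in G(c(U,\{i\}))$. If this happens, enumerate the set that is defined from $t'$ as $d$ was defined from $t$. The wait ends for $t'=t$ and for no other $t'$. Only positive information is used, so this describes an enumeration operator.
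\end{proof}

The two sublemmas complete the proof of Lemma~\ref{lem:connectives}.
\end{proof}

\begin{corollary}\label{cor:refute}
Let $M$ be a model refuting $\phi$, and let $v$ be a valuation in $[\mathbf 0,\C]$. Suppose that, over some context $X$ with no eliminator, $\C$ represents $\Delta$ and each $v(p_i)$ represents $K_i$. Then $v(\phi)$ is unsolvable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:connectives} and induction, $v(\phi)$ represents $K_\phi\subseteq\partial S$. If $a$ were a computable (respectively, c.e.) member of $v(\phi)$, then $w\mapsto\In_{v(\phi)}(w\oplus a)$ would be an eliminator.
\end{proof}

\section{An effectively closed problem modeling exactly $\IPC$}\label{sec:effective}

\subsection{Homogeneous classes}

Fix a computable partition of $\omega$ into consecutive finite intervals $I_0,I_1,\ldots$, called \emph{blocks}, in which every positive length occurs infinitely often. A \emph{homogeneous class} is a closed set of the form
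\[
P=\{Y\subseteq\omega:(\forall n)[Y\cap I_n\in P_n]\},\qquad\text{where }\emptyset\neq P_n\subseteq\pow(I_n).
\]
A \emph{solution off $n$} is a set $Y$ such that $Y\cap I_n=\emptyset$ and $Y\cap I_j\in P_j$ for all $j\neq n$.

Models are finite objects. So we can computably assign to each model $M$ and type $\tau$ an infinite set $N(M,\tau)$ of numbers $n$ with $|I_n|=|I(S)|$, in such a way that these sets are pairwise disjoint and their union is computable. For $n\in N(M,\tau)$ we identify $I_n$ with $I(S)$, effectively in $n$. We say that block $n$ of $P$ is \emph{in state $\sigma$} if $P_n=[\Delta]^\sigma$, where $\Delta$ comes from $M$ and $\sigma$ is a state of type $\tau$. A block is in at most one state, and it may be in none.

Every homogeneous class $P$ determines homogeneous classes $P^i$, for $i\in\omega$. If $n\in N(M,\tau)$ and block $n$ is in state $\sigma$, put $P^i_n=[K_i]^\sigma$, with $K_i$ taken from $M$. For all other $n$, put $P^i_n=P_n$. Then $P\subseteq P^i$, so $P^i\leq P$ in both lattices. We call $p_i\mapsto P^i$ the \emph{associated valuation}.

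Let $X(P,M,\tau)$ be the context consisting of all pairs $(\langle n,x,Y\rangle,\sigma)$ such that
\begin{itemize}
\item $n\in N(M,\tau)$, and block $n$ of $P$ is in state $\sigma$;
\item $x$ is a hint for $\sigma$;
\item $Y$ is a solution off $n$.
\end{itemize}
Here $\langle n,x,Y\rangle$ denotes $n\cat(x\oplus\chi_Y)$ in the total type, and $\{n\}\oplus x\oplus Y$ in the partial type. We call $P$ \emph{independent} if none of the contexts $X(P,M,\tau)$ has an eliminator.

\begin{lemma}\label{lem:independent}
If $P$ is independent, then the associated valuation is faithful in both $\Med$ and $\Dym$.
\end{lemma}

\begin{proof}
Let $\phi\notin\IPC$, and let $M$ refute $\phi$. Let $\tau$ be the type used in the lattice under consideration. Over $X(P,M,\tau)$, the class $P$ represents $\Delta$ and each $P^i$ represents $K_i$. Indeed, with oracle $\langle n,x,Y\rangle$, we let $\In$ send $Z$ to $Z\cap I_n$, and we let $\Out$ send $c$ to $Y\cup c$. The latter works for $P^i$ because $P_j\subseteq P^i_j$ for all $j$. Now apply Corollary~\ref{cor:refute}.
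\end{proof}

The next lemma says that an operator which succeeds in state $0$ commits itself, on finite information, to failing in some other state.

\begin{definition}
Let $n\in N(M,\tau)$, and let $\Theta$ be an operator of the kind used with $\tau$. A \emph{trap for $\Theta$ at $n$} is a tuple $(\sigma,x,u,\eta)$, where $\sigma$ is a nonzero state, $x$ is a hint for $\sigma$, $u>n$, and $\eta\subseteq(I_0\cup\dots\cup I_{u-1})\smallsetminus I_n$, such that:
\begin{itemize}
\item in the total type, $\Theta(\langle n,x,\eta\rangle)$ halts, querying $\eta$ only on the first $u$ blocks, with an output that is not in $[\partial S]^\sigma$;
\item in the partial type, $\Theta(\langle n,x,\eta\rangle)$ has a finite subset that is included in no member of $[\partial S]^\sigma$.
\end{itemize}
\end{definition}

Traps are finite objects, and the set of traps is c.e., uniformly in $\Theta$ and $n$. If $(\sigma,x,u,\eta)$ is a trap and $Y$ agrees with $\eta$ on the first $u$ blocks, then
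\begin{equation}\label{eq:trapped}
\Theta(\langle n,x,Y\rangle)\notin[\partial S]^\sigma.
\end{equation}

\begin{lemma}\label{lem:trap}
Suppose that $Y\cap I_n=\emptyset$ and that $\Theta(\langle n,x,Y\rangle)\in[\partial S]^0$ for every hint $x$ for state $0$. Then there is a trap $(\sigma,x,u,\eta)$ for $\Theta$ at $n$ such that $Y$ agrees with $\eta$ on the first $u$ blocks.
\end{lemma}

\begin{proof}
In the total type, $\Theta(\langle n,0^\omega,Y\rangle)$ halts with a face $U\neq S$. Choose $s\in S\smallsetminus U$. Take $\sigma=s$ and $x=0^k\cat s^\omega$, with $k$ and $u$ beyond the use of this computation.

In the partial type, put $o^x=\Theta(\langle n,x,Y\rangle)$ for $x\in\mathscr X$. These are candidates, and $o^{\{i\}}\subseteq o^V$ for each $i\in V$. So they all have the same face $U\neq S$. Choose $s\in S\smallsetminus U$.

Suppose first that $(s,j)\in o^{\{i\}}$ for some $j\neq i$. Then $\{U,(s,j)\}\subseteq o^{\{i\}}$ is included in no candidate that is correct in state $(s,\{i\})$. If there are no such $i,j$, then $(s,i)\in o^{\{i\}}$ for every $i$, because $o^{\{i\}}_s$ is nonempty. In that case $\{U\}\cup(\{s\}\times V)\subseteq o^V$, and this set is included in no candidate that is correct in state $(s,V)$. In either case, choose $u$ so large that the finite set in question is enumerated using only the first $u$ blocks of $Y$.
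\end{proof}

\subsection{There is a $\Pi^0_1$ class $P$ such that $\Th([\mathbf 0,P])=\IPC$}

\begin{theorem}\label{thm:effective}
There are a nonempty $\Pi^0_1$ class $P\subseteq2^\omega$ and uniformly $\Pi^0_1$ classes $P^i\supseteq P$ such that the valuation $p_i\mapsto P^i$ in $[\mathbf 0,P]$ is faithful, both in $\Med$ and in $\Dym$. In particular,
\[
\Th([\mathbf 0,P]_{\Med})=\Th([\mathbf 0,P]_{\Dym})=\IPC.
\]
\end{theorem}

\begin{proof}
We build an independent homogeneous class by a finite injury argument. List effectively, as $R_0,R_1,\ldots$, the requirements
\[
\text{$\Theta$ is not an eliminator for $X(P,M,\tau)$.}
\]

\emph{Construction.} Initially every block whose index lies in some $N(M,\tau)$ is in state $0$. For all other blocks, $P_n=\{\emptyset\}$ permanently.

At stage $k$, first give each of $R_0,\ldots,R_k$ that lacks a witness a new witness $n$ in its set $N(M,\tau)$, larger than every number used so far. A requirement with witness $n$ \emph{requires attention} if it has not yet acted with this witness, and a trap $(\sigma,x,u,\eta)$ for its operator at $n$ has been enumerated by stage $k$ such that $\eta\cap I_j$ belongs to the current $P_j$ for all $j<u$ with $j\neq n$. The first requirement that requires attention, if there is one, \emph{acts} using the least such trap. It moves block $n$ to state $\sigma$ and cancels the witnesses of all later requirements.

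\emph{Verification.} Witnesses are never reused, so each block changes state at most once. When it does, $P_n$ shrinks from $[\Delta]^0$ to $[\Delta]^\sigma$, and $P^i_n$ shrinks from $[K_i]^0$ to $[K_i]^\sigma$. Hence $P$ and the $P^i$ are nonempty and uniformly $\Pi^0_1$.

By induction, each requirement has a final witness and acts only finitely often. Consider the requirement for $(M,\tau,\Theta)$, with final witness $n$.

Suppose that it acts with witness $n$, using $(\sigma,x,u,\eta)$. No earlier requirement acts afterwards, and all witnesses subsequently held by later requirements exceed $u$. So none of the first $u$ blocks changes again. Thus there is a solution $Y$ off $n$ that agrees with $\eta$ on those blocks. Then $(\langle n,x,Y\rangle,\sigma)\in X(P,M,\tau)$, and by \eqref{eq:trapped} the operator $\Theta$ is not an eliminator.

Suppose that it never acts with witness $n$. Then block $n$ remains in state $0$. Let $Y$ be a solution off $n$ for the final class. If $\Theta$ were an eliminator, Lemma~\ref{lem:trap} would give a trap that agrees with $Y$. Since the families $P_j$ only shrink, this trap would make the requirement require attention at all large stages. It would then act, which is a contradiction.

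So $P$ is independent, and Lemma~\ref{lem:independent} applies.
\end{proof}

\begin{corollary}
In both lattices, the degrees of the $\Pi^0_1$ classes $P^i$ freely generate a Brouwer subalgebra of $[\mathbf 0,P]$.
\end{corollary}

\begin{proof}
For the associated valuation $v$, we have $v(\psi)\leq v(\phi)$ if and only if $v(\phi\to\psi)$ is solvable. By faithfulness, this holds if and only if $\phi\to\psi\in\IPC$.
\end{proof}

\begin{corollary}\label{cor:tiles}
There are finite sets of Wang tiles $T,T_0,T_1,\ldots$ with the following property. Interpret $\bot$ as the problem of tiling the plane with $T$, and $p_i$ as the problem of tiling the plane with $T_i$. Then the Medvedev interpretation of a formula is solvable if and only if the formula is in $\IPC$. Moreover, the initial segment of $\Med$ below the tiling problem for $T$ has theory $\IPC$.
\end{corollary}

\begin{proof}
Simpson \cite{Simpson} proved that every nonempty $\Pi^0_1$ subset of $2^\omega$ is Medvedev equivalent to a two-dimensional subshift of finite type. Such a subshift is computably conjugate to the set of tilings by a finite set of Wang tiles. Apply this to the classes of Theorem~\ref{thm:effective}.
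\end{proof}

\section{Almost every closed problem models exactly $\IPC$}\label{sec:typical}

\subsection{Homogeneous classes in both lattices}

Identify a homogeneous class $P$ with the sequence $(P_n)_{n\in\omega}$. Give the space of homogeneous classes the product topology and the product of the uniform probability measures.

\begin{theorem}\label{thm:homogeneous}
The homogeneous classes $P$ whose associated valuation is faithful in both $\Med$ and $\Dym$ form a comeager set of measure one. For these classes, $\Th([\mathbf 0,P]_{\Med})=\Th([\mathbf 0,P]_{\Dym})=\IPC$.
\end{theorem}

\begin{proof}
Fix $M,\tau,\Theta$, and let $\G$ be the set of $P$ such that $\Theta$ is an eliminator for $X(P,M,\tau)$. There are only countably many such triples. So by Lemma~\ref{lem:independent} it suffices to show that $\G$ is null and meager. The set $\G$ is coanalytic, so it is measurable and has the Baire property.

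For $n\in N(M,\tau)$ and a state $\sigma$, let $P[n,\sigma]$ be the result of replacing $P_n$ by $[\Delta]^\sigma$. We claim that the classes $P[n,\sigma]$, as $\sigma$ ranges over all states, cannot all lie in $\G$. Indeed, they have a common solution $Y$ off $n$. If $P[n,0]\in\G$, then Lemma~\ref{lem:trap} gives a trap $(\sigma,x,u,\eta)$ agreeing with $Y$, and \eqref{eq:trapped} shows that $P[n,\sigma]\notin\G$.

Let $q$ be the number of nonempty subsets of $\pow(I(S))$, and let $\ell$ be the number of states. If $\G$ is not null, then by the density theorem there is a cylinder $Z$ in which the complement of $\G$ has relative measure less than $1/(q\ell)$. Choose $n\in N(M,\tau)$ beyond the blocks fixed by $Z$. For a random $P\in Z$ and each $\sigma$, the probability that $P[n,\sigma]\notin\G$ is less than $q/(q\ell)=1/\ell$. So for some $P$ all the classes $P[n,\sigma]$ lie in $\G$, contrary to the claim.

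If $\G$ is not meager, then it is comeager in some cylinder $Z$. Choose $n$ as before. Each map $P\mapsto P[n,\sigma]$ from $Z$ to $Z$ is continuous and open, so it pulls meager sets back to meager sets. Again some $P$ contradicts the claim.
\end{proof}

\subsection{Arbitrary closed sets in the Medvedev lattice}

For the rest of the paper we work in $\Med$ and use the total type. Let $\mathscr K$ be the space of nonempty closed subsets of $2^\omega$, with the Vietoris topology. A basic open set is given by specifying exactly which strings of some fixed length extend to members of the closed set. Let $\mu$ be the standard measure on $\mathscr K$ from \cite{BBCDW}. Under $\mu$, the tree of initial segments of members is generated from the root, and each node independently has only its left successor, only its right successor, or both, each with probability $1/3$.

A general closed set has no blocks, so we first give a criterion that does not mention them.

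\begin{definition}
Let $\C\in\mathscr K$, and let $\Delta\subseteq\partial S$ be a complex. An \emph{instance in state $\sigma$} for $\C$ and $\Delta$ is a tuple $z=(x,h,(a_U)_{U\in\Delta})$, coded as an oracle, such that:
\begin{enumerate}
\item $x$ is a hint for $\sigma$;
\item $h:2^\ell\to\Delta$ for some $\ell$, and $h(a\rest\ell)\in[\Delta]^\sigma$ for all $a\in\C$;
\item $a_U\in2^\omega$ for all $U\in\Delta$, and $a_U\in\C$ for all $U\in[\Delta]^\sigma$.
\end{enumerate}
The context of all such pairs $(z,\sigma)$ is denoted by $\Inst(\C,\Delta)$.
\end{definition}

The maps $a\mapsto h(a\rest\ell)$ and $U\mapsto a_U$ show that $\C$ represents $\Delta$ over $\Inst(\C,\Delta)$.

\begin{lemma}\label{lem:criterion}
If none of the contexts $\Inst(\C,\Delta)$ has an eliminator, then $\Th([\mathbf 0,\C]_{\Med})=\IPC$.
\end{lemma}

\begin{proof}
Let $\phi\notin\IPC$, and let $M$ be a model refuting $\phi$. We have to supply problems for the atoms. For a finite or infinite sequence $g$ of states, let $g^{-n}$ be $g$ with its entry at $n$ replaced by $0$. For infinite $g$, define
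\begin{align*}
X_g&=\bigl\{(n\cat(z\oplus g^{-n}),\,g(n)):n\in\omega,\ (z,g(n))\in\Inst(\C,\Delta)\bigr\},\\
\B_i&=\{f\in\omega^\omega:(\forall j)[f(j)\in[K_i]^{g(j)}]\}.
\end{align*}
Over $X_g$, the problem $\C$ represents $\Delta$. Also $\B_i$ represents $K_i$. In one direction, read $f(n)$. In the other, given $U\in[K_i]^{g(n)}$, put $f(n)=U$, and for $j\neq n$ put $f(j)=\{g(j)\}$ if $g(j)\neq0$ and $f(j)=\emptyset$ otherwise.

Put $v(p_i)=\B_i\otimes\C\leq\C$. By Lemma~\ref{lem:connectives}, this problem represents $K_i\cup\Delta=K_i$. By Corollary~\ref{cor:refute}, it is now enough to choose $g$ so that $X_g$ has no eliminator.

We build $g$ by finite extensions, treating each functional $\Theta$ in turn. Let $\gamma$ be the current initial segment, and let $n$ be its length. A computation from a finite string is understood to make no queries beyond that string.

\emph{Case 1.} There are $(z,\sigma)\in\Inst(\C,\Delta)$ and a finite $\rho$ extending $\gamma\cat\sigma$ such that $\Theta(n\cat(z\oplus\rho^{-n}))$ halts with an output outside $[\partial S]^\sigma$. Extend $\gamma$ to $\rho$. Then $\Theta$ is not an eliminator for $X_g$.

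\emph{Case 2.} Otherwise. Let $\Theta'$ be the functional that, given $z$, searches for a finite string $\delta$ of states such that $\Theta(n\cat(z\oplus(\gamma\cat0\cat\delta)))$ halts, and returns the output of the first such computation found. If $(z,\sigma)\in\Inst(\C,\Delta)$ and $\Theta'(z)$ halts, then its output lies in $[\partial S]^\sigma$. For otherwise Case~1 would hold with $\rho=\gamma\cat\sigma\cat\delta$.

By hypothesis $\Theta'$ is not an eliminator, so it diverges on some instance $z$, say in state $\sigma$. Extend $\gamma$ to $\gamma\cat\sigma$. Then $\Theta(n\cat(z\oplus g^{-n}))$ diverges for every $g$ extending this string, and again $\Theta$ is not an eliminator for $X_g$.
\end{proof}

The role of traps is now played by families of closed sets whose intersections realize $\Delta$.

\begin{lemma}\label{lem:nerve}
Let $\Delta\subseteq\partial S$ be a complex. Suppose that $\C_0\in\mathscr K$ and $\C_s\in\mathscr K$, for $s\in S$, satisfy:
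\begin{enumerate}
\item[(a)] $\{s\in S:a\in\C_s\}\in\Delta$ for every $a\in2^\omega$;
\item[(b)] $\C_0\cap\bigcap_{s\in U}\C_s\neq\emptyset$ for every $U\in\Delta$.
\end{enumerate}
Then no functional is an eliminator for all the contexts $\Inst(\C_\sigma,\Delta)$, $\sigma\in\{0\}\cup S$.
\end{lemma}

\begin{proof}
By (a), the intersection $\bigcap_{s\in U}\C_s$ is empty whenever $U\notin\Delta$. By compactness there is therefore an $\ell$ such that, for every $\rho\in2^\ell$, the set
\[
h(\rho)=\{s\in S:\rho\text{ extends to a member of }\C_s\}
\]
belongs to $\Delta$. For $U\in\Delta$, choose $a_U$ in the intersection in (b). Then $(0^\omega,h,(a_U)_U)$ is an instance in state $0$ for $\C_0$. For all $s\in S$ and $k\in\omega$, the tuple $(0^k\cat s^\omega,h,(a_U)_U)$ is an instance in state $s$ for $\C_s$.

A common eliminator would halt on the first instance with some face $W\neq S$. Take $s\notin W$, and take $k$ beyond the use. On the corresponding instance for $\C_s$ the functional again outputs $W$, which is not correct in state $s$.
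\end{proof}

\begin{theorem}\label{thm:closed}
The set of all $\C\in\mathscr K$ such that $\Th([\mathbf 0,\C]_{\Med})=\IPC$ is comeager and has $\mu$-measure one.
\end{theorem}

\begin{proof}
Fix $S$, $\Delta$ and $\Theta$, and let $\G$ be the set of $\C$ such that $\Theta$ is an eliminator for $\Inst(\C,\Delta)$. This set is coanalytic. By Lemma~\ref{lem:criterion} it suffices to show that it is null and meager.

We first observe that the disjoint pairs form a comeager set of measure one in $\mathscr K^2$. They clearly form a dense open set. For measure, a given string of length $d$ belongs to a $\mu$-random tree with probability $(2/3)^d$. So two independent trees share on average $2^d(2/3)^{2d}=(8/9)^d$ strings of length $d$, and this number tends to $0$.

Suppose that $\G$ is not null, or not meager. Then there is a basic open set $\mathcal O$, given by distinct strings $\rho_1,\ldots,\rho_N$ of the same length with $N\geq|\Delta|$, such that, respectively,
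\[
\mu(\G\mid\mathcal O)>1-\frac1{|S|+1}\qquad\text{or}\qquad\G\text{ is comeager in }\mathcal O.
\]
For measure, use martingale convergence along the levels of the tree, and the fact that the number of nodes on a level almost surely tends to infinity. For category, use the Baire property and pass to a smaller basic open set if necessary. The map
\[
(Q_1,\ldots,Q_N)\longmapsto\bigcup_{j\leq N}\rho_j\cat Q_j
\]
is a homeomorphism from $\mathscr K^N$ onto $\mathcal O$, and it carries $\mu^N$ to $\mu(\,\cdot\mid\mathcal O)$.

List the members of $\Delta$ as $U_1,\ldots,U_N$, with repetitions if necessary. Consider arrays $(Q_{j,\sigma})$ of elements of $\mathscr K$, indexed by $j\leq N$ and $\sigma\in\{0\}\cup S$, with the product topology and measure. From such an array define
\[
\C_0=\bigcup_{j}\rho_j\cat Q_{j,0},\qquad
\C_s=\bigcup_{j:\,s\in U_j}\rho_j\cat Q_{j,0}\ \cup\bigcup_{j:\,s\notin U_j}\rho_j\cat Q_{j,s}.
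\]
Each of these $|S|+1$ sets is obtained by projecting the array onto $N$ distinct coordinates and applying the homeomorphism above. Hence all of them lie in $\G$ for a set of arrays that has positive measure, or is comeager, respectively. By the first observation, we can choose such an array whose entries are also pairwise disjoint.

Condition (b) of Lemma~\ref{lem:nerve} holds, because $\rho_j\cat Q_{j,0}$ is included in $\C_0$ and in every $\C_s$ with $s\in U_j$. For condition (a), consider the set $\{s\in S:a\in\C_s\}$. If $a\in\rho_j\cat Q_{j,0}$ for some $j$, then by disjointness this set is $U_j$. Otherwise, again by disjointness, it has at most one element. In both cases it belongs to $\Delta$. Since all the $\C_\sigma$ lie in $\G$, this contradicts Lemma~\ref{lem:nerve}.
\end{proof}

Theorem~\ref{thm:closed} concerns only the Medvedev lattice. Our results for the Dyment lattice rely on solutions that are properly included in one another, as in Sublemma~\ref{sub:partial}, and graphs of total functions never are. This leaves the following question.

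\begin{question}
Is there a mass problem consisting of total functions whose initial segment in the Dyment lattice models exactly $\IPC$?
\end{question}

\end{document}
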